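\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Thm]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bN}{\mathbf N}
\numberwithin{equation}{section}
\title[The number of summands in decomposable approximations]{The number of summands in decomposable approximations of nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nuclear $C^*$-algebras have completely positive approximations whose upward maps are convex combinations of order zero maps. We bound the number of summands independently of the finite set being approximated. In nuclear dimension $d$, an average of $N$ summands achieves any error larger than $(d+6)/N$, which is optimal up to the additive constant. For stable nuclear algebras, of any dimension, it achieves any error larger than $1/N$.
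\end{abstract}
\maketitle

Hirshberg, Kirchberg and White proved that the identity map of a nuclear $C^*$-algebra factorizes approximately through finite dimensional algebras, with upward maps that are convex combinations of order zero maps \cite[Theorem 1.4]{HKW}. Brown, Carri\'on and White made the downward maps approximately order zero \cite{BCW}, and Carri\'on and Schafhauser extended this to nuclear order zero maps \cite{CS}. These theorems give no control on the number of summands. Following a suggestion of Winter, Castillejos showed that a bound independent of both the finite set and the tolerance forces the algebra to be AF \cite{Cas}. Here we find bounds that depend on the tolerance but not on the finite set.

An \emph{order zero factorization} of $A$ is a map $\varphi\circ\psi$, where $\psi:A\to E$ is a completely positive (CP) contraction into a finite dimensional $C^*$-algebra and $\varphi:E\to A$ is an order zero map. Order zero maps are always taken to be CP contractions. Let $\delta_N(A)$ be the infimum of those $\delta$ such that, for every finite subset $F$ of the unit ball, some convex combination $T$ of $N$ order zero factorizations has $\|T(a)-a\|\leq\delta$ on $F$. Taking direct sums, such a $T$ is an approximation as in \cite{HKW} with $N$ summands. We call $\psi$ \emph{$(F,\eps)$-orthogonal} if $\|\psi(a)\psi(b)\|\leq\eps$ for all positive $a,b\in F$ with $ab=0$.

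For separable $A$, let $\Prim_k(A)$ be the space of kernels of $k$-dimensional irreducible representations. Put $m(A)=\sup_k\dim\Prim_k(A)$, with $m(A)=0$ if all these spaces are empty. This is at most the nuclear dimension. The main result, Theorem \ref{main}, together with the lower bound in Theorem \ref{lower}, shows that every separable $A$ of finite nuclear dimension satisfies
$$
m(A)\ \leq\ \liminf_{N\to\infty}N\delta_N(A)\ \leq\ \sup_N N\delta_N(A)\ \leq\ m(A)+6 .
$$
The upper bound is achieved with equal weights and $(F,\eps)$-orthogonal downward maps, so it also sharpens \cite{BCW}. For instance, separable nuclear $\mathcal Z$-stable algebras have nuclear dimension at most one \cite{OAI}, so for all of them any $N>6/\eps$ summands achieve error $\eps$.

Some hypothesis beyond nuclearity is needed. We show that $\delta_N(C(Y))=\min(1,\dim Y/N)$ for compact metrizable $Y$, so no bound exists for the Hilbert cube. On the other hand, Theorem \ref{stable} gives $\delta_N(A)\leq1/N$ for every stable nuclear $A$. We do not know whether $\delta_N(A)\leq d/N$ holds for all algebras of nuclear dimension $d$.

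The commutative upper bound is essentially Ostrand's covering theorem \cite{Ost}. Section \ref{sub} extends it to subhomogeneous algebras by an induction modelled on Winter's \cite{Win}. Section \ref{comp} proves a comparison lemma, using a variant of the construction in \cite{OAI} of orthogonal full elements from commuting copies of an algebra without characters. Section \ref{mainsec} contains the main theorem. Spreading a convex combination over orthogonal central pieces is familiar from \cite{CETWW,OAI}, and our way of finding central elements inside finite dimensional approximations follows \cite{RT}. The remaining step is to convert a tracially small error into a norm error confined to a region reserved for that summand.

Throughout, $\omega$ is a free ultrafilter on $\mathbb N$, $\her(a)$ is the hereditary subalgebra generated by $a$, $\|a\|_Q$ is the norm in a quotient $Q$, and $\tr$ is the normalized matrix trace. A unital algebra is \emph{traceless} if its set $T(A)$ of tracial states is empty. We use the following known facts.

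\smallskip\noindent\textbf{(A)} If $A$ is nuclear, $F\subseteq A$ is finite and $\eps>0$, some convex combination of order zero factorizations with $(F,\eps)$-orthogonal downward maps is within $\eps$ of the identity on $F$ \cite[Theorem 3.1]{BCW}. By repeating summands we may take equal weights.

\smallskip\noindent\textbf{(B)} An order zero map on a unital algebra has the form $\varphi=\varphi(1)\pi$ for a $^*$-homomorphism $\pi$ commuting with $\varphi(1)$. It has a functional calculus $g(\varphi)=g(\varphi(1))\pi$, and it pulls traces back to traces \cite{WZ0}. Order zero maps on finite dimensional algebras lift from quotients \cite[Remark 2.4]{KW}. Hence, for such a map $\varphi$ and $u$ far along a quasicentral approximate unit of an ideal, $u\varphi$ and $(1-u)\varphi$ are arbitrarily close to order zero maps into $\her(u)$ and $\her(1-u)$ respectively.

\smallskip\noindent\textbf{(C)} Nuclear dimension at most $d$ passes to quotients, hereditary subalgebras, unitizations, and some separable subalgebra containing any given finite set. For separable continuous trace algebras, nuclear dimension is the dimension of the spectrum. If $A$ has nuclear dimension at most $d$, its identity map is a point-norm limit of sums $\sum_{i=0}^d\varphi_i\psi_i$ of order zero factorizations with the $\psi_i$ asymptotically order zero \cite[Section 2 and Proposition 3.2]{WZ}. Whenever a unital inclusion is exactly a sum $\sum\varphi_i\psi_i$, with $\psi_i$ CP and $\varphi_i$ order zero, we have
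\begin{equation}\label{bimod}
\varphi_i(x\psi_i(a))=\varphi_i(x\psi_i(1))a,\qquad \varphi_i(\psi_i(a)x)=a\varphi_i(\psi_i(1)x).
\end{equation}
Indeed, for $T_i=\varphi_i\psi_i$, the positive elements $T_i(a^*a)-T_i(a^*)a-a^*T_i(a)+a^*T_i(1)a$ sum to zero. Stinespring's theorem then gives $T_i(a)=T_i(1)a=aT_i(1)$, and (B) gives (\ref{bimod}).

\smallskip\noindent\textbf{(D)} In the Cuntz semigroup, write $x\leq_sy$ if $(k+1)x\leq ky$ for some $k$. In nuclear dimension at most $d$, if $x\leq_sy_i$ for $i=0,\dots,d$, then $x\leq\sum y_i$ \cite[Theorem 1]{Rob}. If moreover $A$ is unital, $b$ is full and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $[(a-\eps)_+]\leq_s[b]$ for every $\eps>0$, by \cite[Proposition 2.1]{OPR} and \cite{Haa}. So $[a]\leq(d+1)[b]$. This includes the traceless case.

\smallskip\noindent\textbf{(E)} In an ultraproduct $\prod_\omega B_n$ of unital algebras, let $\bN$ be the ideal of those $(x_n)$ with $\lim_\omega\sup_{\tau\in T(B_n)}\tau(x_n^*x_n)=0$. For each separable subalgebra $C$, some positive contraction in $\bN\cap C'$ acts as a unit on $C\cap\bN$. Consequently the relative commutant of $C$ maps onto its relative commutant modulo $\bN$. See \cite[Section 4]{KR}; the proof there for ultrapowers applies unchanged.

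\section{Subhomogeneous algebras}\label{sub}

Let $Y$ be a compact metric space of dimension at most $m$ and let $N>m$. Ostrand's theorem \cite{Ost} says that any open cover of $Y$ is refined by $N$ finite families of pairwise disjoint compact sets such that each point is missed by at most $m$ families. We extend this without loss in the constant.

\begin{Prop}\label{ostrand}
Let $B$ be separable, unital and subhomogeneous, with $m(B)\leq m<\infty$. Given $N$, a finite set $F$ of contractions and $\eps>0$, there are order zero factorizations $\varphi_j\psi_j$, $j=1,\dots,N$, with each $\psi_j$ being $(F,\eps)$-orthogonal, such that $h_j=\varphi_j(1)$ satisfy
$$
\|\varphi_j\psi_j(a)-h_ja\|\leq\eps\quad(a\in F),\qquad\Big\|\sum_j(1-h_j)\Big\|\leq m+\eps.
$$
In particular $\delta_N(B)\leq m/N$.
\end{Prop}
\begin{proof}
Assume $F=F^*$ and $N>m$. We induct on the largest dimension $n$ of an irreducible representation, starting from $B=0$. Let $I$ be the common kernel of the irreducible representations of dimension less than $n$. It is the section algebra of a locally trivial $M_n$-bundle over $X=\Prim_n(B)$. Each $b\in B$ gives a continuous section, with $\|b\|=\max(\|b+I\|,\sup_x\|b(x)\|)$ and $\limsup_{x\to\infty}\|b(x)\|\leq\|b+I\|$.

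Fix a small $\theta>0$ and then a much smaller $\eta>0$. Apply the inductive hypothesis to $B/I$ with tolerance $\eta$ and lift the upward maps. This gives $\varphi_j,\psi_j,h_j$ for $B$, and a proper continuous $\rho:X\to[0,\infty)$ such that both required estimates hold with tolerance $2\eta$ at every $x$ with $\rho(x)\geq1$. At such points, if $g$ is continuous and $0\leq g(t)\leq2t/\theta$, then
\begin{equation}\label{calc}
\|(g(\varphi_j)\psi_j(a)-g(h_j)a)(x)\|\leq4\eta/\theta,\qquad\|[g(h_j),a](x)\|\leq8\eta/\theta\qquad(a\in F).
\end{equation}
The second inequality follows from the first by taking adjoints.

Let $Y=\{\rho\leq3\}$ and $x_0\in Y$. Choose a trivializing open neighbourhood $O$ of $x_0$ on which $\rho$ varies by less than $1/2$ and on which, for each $j$, the spectrum of $h_j$ misses some interval $[\alpha,\beta]\subseteq[\theta/2,\theta]$ with $\alpha<\beta$. If $\rho(x_0)>2$, let $g$ be $0$ on $[0,\alpha]$, $1$ on $[\beta,1]$ and linear in between. Otherwise let $g=0$. Then $q=g(h_j)$ is projection valued on $O$. After shrinking $O$, the elements of $F$ vary by less than $\eta$ on $O$, and $q(x)=w(x)q(x_0)w(x)^*$ for a continuous unitary $w$ with $\|w-1\|<\eta$.

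By Ostrand's theorem there are finite families $\mathcal U_1,\dots,\mathcal U_N$ of pairwise disjoint open subsets of $X$, each contained in one of the sets $O$, and functions $0\leq f_U\leq1$ in $C_c(U)$, with the following property. At each $x\in Y$, we have $\sum_{U\in\mathcal U_j}f_U(x)=1$ for all but at most $m$ values of $j$. For $U\in\mathcal U_j$, write $x_U,g_U,q_U,w_U$ for the corresponding data, and take $0\leq f_U^+\leq1$ in $C_c(U)$ equal to $1$ on the support of $f_U$. With $\chi=\min(1,(\rho-1)_+)$, put
$$
g_{j,x}(t)=\sum_{U\in\mathcal U_j}f_U^+(x)g_U(t)+\Big(1-\sum_{U\in\mathcal U_j}f_U^+(x)\Big)\chi(x)t .
$$
Let $E_U$ be the corner of $M_n$ cut by $1-q_U(x_U)$, and let $\psi_U(a)$ be the compression of $a(x_U)$ to $E_U$. Define $\psi_j'=\psi_j\oplus\bigoplus_{U\in\mathcal U_j}\psi_U$ and
$$
\varphi_j'\Big(y\oplus\bigoplus y_U\Big)(x)=g_{j,x}(\varphi_j)(y)(x)+\sum_{U\in\mathcal U_j}f_U(x)\,w_U(x)y_Uw_U(x)^* .
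$$
This differs from $\varphi_j(y)$ by a compactly supported section, so it defines an element of $B$ that agrees with $\varphi_j(y)$ modulo $I$. Where $f_U(x)\neq0$ we have $g_{j,x}=g_U$, so the first term lies under $q_U(x)$ and the second under $1-q_U(x)$. Thus $\varphi_j'$ is order zero.

The function $g_{j,x}$ vanishes unless $\rho(x)>1$, and $g_U$ vanishes unless $\rho>1$ on $U$. So (\ref{calc}) gives the first estimate, and the orthogonality of $\psi_j'$, with tolerance $O(\eta/\theta)$. Put $h_j'=\varphi_j'(1)$. If $f_U(x)=1$ for some $U\in\mathcal U_j$, then $h_j'(x)=1$. Hence $\sum_j(1-h_j'(x))\leq m$ on $Y$. Off $Y$ we have $g_{j,x}(t)\geq t-\theta$, so this sum is at most $m+2\eta+N\theta$.
\end{proof}

\section{Comparison with full elements}\label{comp}

In this section all algebras $A$ and $B$ are separable and unital, of nuclear dimension at most $d$. We aim to remove the factor $d+1$ from the conclusion of (D) when the traces leave a large margin. The difficulty comes from traceless quotients. Central sequences are understood to be bounded.

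\begin{Lemma}\label{product}
Let $y\in A_+$ have norm greater than $\alpha>0$ in every simple quotient, and let $(w_k)$ be a central sequence in $A_+$. Then $\lim_\omega\|yw_k\|_{Q_k}\geq\alpha\lim_\omega\|w_k\|_{Q_k}$ for all simple quotients $Q_k$.
\end{Lemma}
\begin{proof}
Work in $\prod_\omega Q_k$, where $w=(w_k)$ commutes with $A$. If the inequality fails, then $(y-\alpha)_+(w-\beta)_+=0$ for some $\beta<\|w\|$. As $(y-\alpha)_+$ is full in $A$, this forces $(w-\beta)_+=0$, a contradiction.
\end{proof}

The next lemma adapts the full signs theorem of \cite{OAI}, with an explicit quadratic form in place of the Gaussian tensor used there.

\begin{Lemma}\label{spread}
There is $\Lambda>0$ such that for each $M$ there is $C>0$ with the following property. If $B$ is traceless and $a\in B$ is self-adjoint, there is a central sequence $(v_k)$ of self-adjoint elements of norm at most $C$ such that, for large $k$ and in every simple quotient, the spectrum of $a+v_k$ contains points $\lambda_0<\dots<\lambda_r$ with $\lambda_{i+1}-\lambda_i\leq\Lambda$ and $\lambda_r-\lambda_0\geq M$.
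\end{Lemma}
\begin{proof}
Put $p=2d+2$ and $c=p^{-2}$. We first claim that, for finite $G\subseteq B$ and $\eta>0$, there is a $p$-tuple of self-adjoint contractions $s_0,t_0,\dots,s_d,t_d$, commuting with $G$ up to $\eta$, such that $w=\sum_i|[s_i,t_i]|$ has norm at least $2c$ in every simple quotient.

Each simple quotient $Q$ is purely infinite \cite[Theorem 5.4]{WZ}, so it absorbs $\mathcal O_\infty$ \cite{KP} and contains almost central copies of $M_2$. Lift two Pauli matrices and cut the lifts by $1-u$, with $u$ in a quasicentral approximate unit of the kernel. This gives self-adjoint contractions $s,t$ that commute with $G$ up to $\eta/2$ and have $\|[s,t]\|_Q>1$. Since $B$ is unital, finitely many such pairs $(s^\alpha,t^\alpha)$ suffice for all nonzero quotients. For any order zero map $\psi$ on $B$ we then have
$$
\max_\alpha\|[\psi(s^\alpha),\psi(t^\alpha)]\|\geq\|\psi(1)\|^2,
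$$
as one sees in the quotient of $C^*(\psi(B))$ where the central element $\psi(1)$ equals its norm.

Take very good approximations $\sum\varphi_i\psi_i$ as in (C). For each simple summand $Z$ of the domain of $\varphi_i$, let $\psi_Z$ be that component of $\psi_i$, and let $\alpha(Z)$ maximize $\|[\psi_Z(s^\alpha),\psi_Z(t^\alpha)]\|$. Set $s_i=\sum_Z\varphi_i\psi_Z(s^{\alpha(Z)})$, and define $t_i$ likewise. By (\ref{bimod}), $s_i$ is close to $\sum_\alpha k_\alpha s^\alpha$ for pairwise orthogonal, almost central positive contractions $k_\alpha$. So $s_i$, and similarly $t_i$, commutes with $G$ up to $\eta$. In a simple quotient $Q$, some $i$ and $Z$ have $\|\varphi_i(1_Z)\|_Q\|\psi_Z(1)\|\geq(d+1)^{-1}-o(1)$. Then $\|[s_i,t_i]\|_Q\geq(d+1)^{-2}-o(1)$, which proves the claim.

Fix an integer $P$. For each $k$, choose $(p+1)P$ such tuples in succession, each commuting up to $1/k$ with its predecessors and with the first $k$ terms of a dense sequence in $B$. Let $f=\min(1,(t/c-1)_+)$. By Lemma \ref{product}, we can arrange that the product of the corresponding elements $f(w)$ has norm at least $1/2$ in every simple quotient. Divide the tuples into $P$ groups, and for a group $\xi^{(0)},\dots,\xi^{(p)}$ put
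$$
V=\operatorname{Re}\sum_{l<l'}\sum_{i=1}^p\xi^{(l)}_i\xi_i^{(l')},\qquad\text{so that }\|V\|\leq p^3.
$$
Let $v_k$ be the sum of these $P$ elements.

Pass to an ultraproduct $\prod_\omega Q_k$ of simple quotients. There the tuples commute with each other and with $B$. The algebra generated by $B$ and the tuples has an irreducible representation $\pi$ in which the product of the $f(w)$ is nonzero. In $\pi$, the algebra $B$ and the individual tuples generate commuting factors. Hence the image of $\pi$ has the minimal tensor product of their images as a quotient, and we work in that quotient.

Each $w$ has norm at least $c$, so each tuple has an entry whose spectrum has diameter at least $c_1=c/(d+1)$. Choose two states $\sigma_l^\pm$ on the algebra of the $l$th tuple so that $\nu_l=(\sigma_l^+-\sigma_l^-)(\xi^{(l)})\in\mathbb R^p$ has length at least $c_1$. The $p+1$ vectors in a group are linearly dependent, so two of them satisfy $|\langle\nu_l,\nu_{l'}\rangle|\geq c_1^2/p$. Evaluate $V$ in the four product states that use $\sigma_l^\pm$, $\sigma_{l'}^\pm$ and fixed states elsewhere. The alternating sum of these values is $\langle\nu_l,\nu_{l'}\rangle$. So the spectrum of $V$ has diameter between $c_1^2/2p$ and $2p^3$.

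The spectrum of $a+(v_k)$ contains the sum of the spectra of $a$ and of the $P$ elements $V$. It therefore contains a chain with gaps at most $2p^3$ and length at least $Pc_1^2/2p$. As the $Q_k$ and $\omega$ were arbitrary, we can take $\Lambda=2p^3+1$, $P$ large and $C=Pp^3$.
\end{proof}

\begin{Lemma}\label{traceless}
Let $B=A/I$ be nonzero and traceless.
\begin{enumerate}
\item The self-adjoint elements of $B$ that are nonscalar in every simple quotient are dense in $B_{sa}$.
\item If $b\in B_+$ is full, then some self-adjoint $s\in\her(b)$ has $s_+$ and $s_-$ both full.
\item There is a central sequence $(X_k)$ of positive contractions in $A$ such that $\|X_k\|_Q=1$ for all simple quotients $Q$ of $B$, and $\|1-X_k\|_Q\geq1-1/k$ for all simple quotients $Q$ of $A$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), apply Lemma \ref{spread} to large multiples of a given element.

Next apply it with $a=0$ and $M=5\Lambda$. Take continuous $4\Lambda$-periodic functions $0\leq g,g'\leq1$ with $gg'=0$, each equal to $1$ on an interval of length $\Lambda$. For large $k$, the elements $g_k=g(v_k)$ and $g_k'=g'(v_k)$ are orthogonal and have norm one in every simple quotient. By Lemma \ref{product}, $s=b^{1/2}(g_k-g_k')b^{1/2}$ satisfies (2) for large $k$.

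For (3), lift $g_k,g_k'$ to orthogonal positive contractions in $A$. Set $X_k=(1-u)^{1/2}g_k(1-u)^{1/2}$, with $u$ far along a quasicentral approximate unit of $I$, depending on $k$. Only the last estimate needs checking. If it failed for fixed $k$ and arbitrarily late $u$, then $(1-u)g_k$ would be invertible in an ultraproduct of simple quotients of $A$, where $u$ commutes with $A$. Both $I$ and $g_k'$ would vanish there. This is impossible because $g_k'$ is full modulo $I$.
\end{proof}

\begin{Lemma}\label{comparison}
There is a constant $K=K(d)$ with the following property. Let $z\in A_+$ be full, $x\in M_\infty(A)_+$ and $\gamma>0$. If $d_\tau(z)\geq\gamma$ and $d_\tau(x)\leq\gamma/K$ for all $\tau\in T(A)$, then $x\precsim z$.
\end{Lemma}
\begin{proof}
Put $P=(d+1)(d+2)+1$, $K=2(d+1)^2P$ and $\mu=\gamma/(2d+2)$, and fix $\eps>0$. We show that whenever $z$ is full and $d_\tau(z)>\mu$ for all $\tau$, there are orthogonal $b',z'\in\her(z)_+$ such that
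$$
z'\text{ is full},\qquad d_\tau(z')\geq d_\tau(z)-\mu,\qquad[(x-\eps)_+]\leq_s[b'].
$$
Applying this $d+1$ times and using (D) gives $(x-\eps)_+\precsim z$, as required.

By (D), $P[x]\leq(d+1)[z]$. So $(x-\eps/2)_+\otimes1_P=s^*s$ with $ss^*\in M_{d+1}(\her(z))$. Let $a\in\her(z)$ be the sum of the diagonal entries of $ss^*$. Then $[ss^*]\leq(d+1)[a]$ and $[a]\leq(d+1)[ss^*]$. Hence $d_\tau(a)\leq\mu$ and, for some $t>0$,
\begin{equation}\label{dom}
P[(x-\eps)_+]\leq(d+1)[(a-3t)_+].
\end{equation}

Let $B_0$ be the quotient of $A$ by the ideal generated by $(t-a)_+z(t-a)_+$. The support of $z$ is a full projection $p\in B_0$ with $a\geq tp$. Since $d_\tau(a)<d_\tau(z)$, the algebra $B_0$ has no tracial state, and hence neither has $pB_0p$. By Lemma \ref{traceless}(1), there is a self-adjoint $a'\in\her(z)$ with $\|a'-a\|<t$ that is nonscalar in every simple quotient of $pB_0p$. Put
$$
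b=(a'-2t)_+,\qquad z_1=(2t-a')_+z(2t-a')_+ .
$$
If both vanished in a simple quotient, then $a'z=2tz$ there, so that quotient would factor through $B_0$. This contradicts the choice of $a'$. Thus $b+z_1$ is full. The spectral projection of $a'$ for $[2t,\infty)$ has trace at most $d_\tau(a)$, so $d_\tau(z_1)\geq d_\tau(z)-\mu>0$. Also $(a-3t)_+\precsim(b-2\eta)_+$ for some $\eta>0$.

Let $I$ be the ideal generated by $z_1$. If $I=A$, take $b'=b$ and $z'=z_1$. Otherwise $A/I$ is traceless and $b$ is full in it. By Lemma \ref{traceless}(2), there are orthogonal $g,g'\in\her(b)_+$ that are full modulo $I$. By (D), $b\precsim g\otimes1_{d+1}$ modulo $I$. So there are a row $r$ over $\her(b)$ and a positive $i\in I\cap\her(b)$ with $b\leq r(g\otimes1_{d+1})r^*+i+\eta$. Hence
$$
[(b-2\eta)_+]\leq(d+1)[g]+[(i-\eta)_+].
$$
Choose $\kappa>0$ so that $(g'-\kappa)_+$ is full modulo $I$. Put $k=g'^{1/2}(1-u)g'^{1/2}$, where $u$ is far along an approximate unit of $I\cap\her(b)$, and set
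$$
b'=(\kappa-k)_+b(\kappa-k)_+,\qquad z'=z_1+(k-\kappa)_+ .
$$
These elements are orthogonal and $z'$ is full. Since $kg=0$ and $\|ki\|$ is as small as we like, both $g$ and $(i-\eta)_+$ are Cuntz below $b'$. Now (\ref{dom}) gives $P[(x-\eps)_+]\leq(P-1)[b']$.
\end{proof}

\section{Approximation with a fixed number of summands}\label{mainsec}

In this section, except in Lemma \ref{dilation} and the statement of Theorem \ref{main}, $A$ is separable and unital, of nuclear dimension $d$. Let $J_n$ be the common kernel of its irreducible representations of dimension at most $n$, with $J_n=A$ if there are none. Proposition \ref{ostrand} handles $A/J_n$, so we concentrate on $J_n$ for large $n$.

Let $\bJ\subseteq A_\omega$ be the ideal represented by sequences with $n$th term in $J_n$, and let $\bN\subseteq A_\omega$ be the ideal in (E). A \emph{limit trace} is a trace $(x_n)\mapsto\lim_\omega\tau_n(x_n)$ with $\tau_n\in T(A)$. A \emph{limit quotient} is a quotient $\prod_\omega Q_n$ of $A_\omega$, where each $Q_n$ is a simple quotient of $A$.

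In the next two lemmas, $D$ is a separable nuclear algebra with $A\subseteq D\subseteq A_\omega$, and $e\in\bJ$ is a positive contraction in the centre of $D$. These hypotheses persist when a self-adjoint element of $A_\omega\cap D'$ is adjoined to $D$.

\begin{Lemma}\label{coin}
For each $L\geq1$ there is a positive contraction $b\in A_\omega\cap D'$ such that, for every limit trace $\tau$ and $y\in D_+$, the spectral measure $\mu$ of $b$ with respect to $\tau(ey\,\cdot)$ satisfies
$$
\mu((0,1])\leq\frac{d+1}{L}\|\mu\|,\qquad\mu\big([\tfrac1{2L},1]\big)\geq\frac{\|\mu\|}{2L}.
$$
\end{Lemma}
\begin{proof}
Lift the inclusion of $D$ to unital CP maps $D\to A$ by the Choi--Effros theorem. Compose the $n$th lift with sufficiently good approximations from (C), through algebras $E_{i,n}$. This writes the inclusion as $\sum_{i=0}^d\varphi_i\psi_i$, with order zero maps $\psi_i:D\to\prod_\omega E_{i,n}$ and $\varphi_i:\prod_\omega E_{i,n}\to A_\omega$. An order zero map $A\to M_r$ with $r\leq n$ annihilates $J_n$. By compactness, we can therefore arrange that $\psi_i(e)$ has a representing sequence vanishing on all summands of $E_{i,n}$ of size at most $n$.

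Consider any choice of summands $M_{r_n}$ of $E_{i,n}$ with $r_n>n$. Their tracial ultraproduct is a II$_1$ factor. In it, $\psi_i(D)$ generates a hyperfinite algebra by Connes' theorem, because $C_0(0,1]\otimes D$ is nuclear. The commutant of each finite dimensional subalgebra contains $M_L$ unitally. By a diagonal argument, so does the commutant of $\psi_i(D)$. By (E) and (B), this copy of $M_L$ lifts to an order zero map into $\prod_\omega M_{r_n}\cap\psi_i(D)'$. Apply this conclusion to the summands for which the best available commutator and trace errors are largest. We obtain an order zero map $\Phi_i:M_L\to\prod_\omega E_{i,n}\cap\psi_i(D)'$ for which $\tr(1-\Phi_i(1))\to0$ along $\omega$, uniformly over summands of size greater than $n$.

By (\ref{bimod}), $\Theta_i(x)=\varphi_i(\Phi_i(x)\psi_i(1))$ defines an order zero map into $A_\omega\cap D'$. Moreover $\sum_i\Theta_i(1)\leq1$, and
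$$
\tau\Big(\big(1-\sum_i\Theta_i(1)\big)e\Big)=\sum_i\tau\varphi_i\big((1-\Phi_i(1))\psi_i(e)\big)=0,
$$
because $\tau\varphi_i$ is a limit of traces of norm at most one on $E_{i,n}$. Put $b=\sum_i\Theta_i(e_{11})$. The functional $\sigma=\tau(ey\,\cdot)$ is a trace on $A_\omega\cap D'$ with $\sigma(\sum\Theta_i(1))=\sigma(1)$. Hence $\sigma(b)=\sigma(1)/L$, which gives the second estimate. The first follows from $d_\sigma(b)\leq\sum_id_\sigma(\Theta_i(1))/L$.
\end{proof}

\begin{Lemma}\label{partition}
For $K\geq1$ and $\eta>0$ there are pairwise orthogonal positive contractions $c_1,\dots,c_K\in A_\omega\cap D'$ such that, for every limit trace $\tau$ and $y\in D_+$,
$$
\tau(eyc_k)\leq\frac{3(d+1)}K\tau(ey),\qquad\tau\Big(e\big(1-\sum_kc_k\big)\Big)\leq\eta.
$$
\end{Lemma}
\begin{proof}
Use Lemma \ref{coin} repeatedly, adjoining each new element to $D$. First choose $b_1,\dots,b_M$ with parameter $K$, and then $b_1',\dots,b'_{M'}$ with parameter $L=2d+2$. When $\tau(ey)>0$, regard these commuting elements as random variables for the state $\tau(ey\,\cdot)/\tau(ey)$. We may multiply $y$ by nonnegative functions of earlier variables, so Lemma \ref{coin} applies to the conditional law of each variable given its predecessors. In particular, $b_l'$ lies in a given interval of length less than $1/2L$ with conditional probability at most $1-1/2L$.

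Put $\kappa=1/8L$, $S=\sum_l\kappa^lb_l'$ and $t_i=b_i+(2S-3)/8K$. Let $\rho=\kappa^{M'+1}/8K$. If $|t_i|\leq\rho$, then $S$ lies in an interval of length $\kappa^{M'+1}$ determined by $b_i$. Each $b_l'$ then lies in an interval of length $3\kappa$ determined by its predecessors. So $|t_i|\leq\rho$ has probability at most $(1-1/2L)^{M'}$.

With $f(t)=\min(1,t_+/\rho)$, define
$$
c_k=\sum_{i\equiv k\bmod K}f(t_i)\prod_{i'<i}f(-t_{i'}).
$$
Terms with distinct $i$ are orthogonal. We have $t_i<0$ when $b_i=0$, and $t_i>0$ when $b_i\geq1/2K$. So the $i$th term is nonzero with probability at most $\frac{d+1}K(1-1/2K)^{i-1}$. Summing over a residue class gives at most $(d+1)/(K(1-\exp(-1/2)))\leq3(d+1)/K$. Finally, $\sum c_k=1$ outside an event of probability at most $(1-1/2K)^M+M(1-1/2L)^{M'}$. Choose $M$ and then $M'$ large.
\end{proof}

The following dilation will repair tracially small errors.

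\begin{Lemma}\label{dilation}
Let $A$ be any nuclear $C^*$-algebra, with minimal unitization $\tilde A$. For a finite set $F$ of contractions and $\eps>0$, there are an $(F,\eps)$-orthogonal CP contraction $\psi:A\to E$ with $E$ finite dimensional, a $^*$-homomorphism $\sigma:E\to M_R(\mathbb C)$ and an isometry $v\in M_{R,1}(\tilde A)$ such that $\|\sigma\psi(a)v-va\|\leq\eps$ for $a\in F$.
\end{Lemma}
\begin{proof}
By (A), take $\varphi\psi$ within $\eps^2/3$ of the identity on all $a$ and $a^*a$ with $a\in F$. Square roots of the Choi matrices of $\varphi$ give $\varphi=v_0^*\sigma_0(\cdot)v_0$, with $\sigma_0$ a unital representation by scalar matrices and $v_0$ a column over $A$. Append the entry $(1-v_0^*v_0)^{1/2}$ to $v_0$, and put $\sigma=\sigma_0\oplus0$. Then
\begin{equation*}
|\sigma\psi(a)v-va|^2\leq\varphi\psi(a^*a)-\varphi\psi(a)^*a-a^*\varphi\psi(a)+a^*a\leq\eps^2.\qedhere
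\end{equation*}
\end{proof}

We can now build a single summand that is accurate in norm wherever $q$ is, provided that $q$ leaves enough room.

\begin{Lemma}\label{single}
Let $F=F^*$ be a finite set of contractions in $A$, let $0<\eps<1$ and $\gamma>0$, and let $q\in\bJ\cap A'$ be a positive contraction. Suppose that
\begin{enumerate}
\item for every limit trace, the spectral measure of $q$ gives $[0,\eps/4]$ mass at least $\gamma$;
\item in every limit quotient, the spectrum of $q$ meets $[0,\eps/4]$.
\end{enumerate}
Then there are order zero factorizations $T_n$, with $(F,\eps)$-orthogonal downward maps and upward maps into $J_n$, such that $T=(T_n)$ satisfies $\|(T(a)-a)q\|\leq3\eps$ for $a\in F$.
\end{Lemma}
\begin{proof}
Represent $q$ by positive contractions $q_n\in J_n$. Put
$$
y=(q-\eps)_+,\qquad c=\min(1,(2q/\eps-1)_+),\qquad z=(\eps/2-q)_+,
$$
and define $y_n,c_n,z_n$ from $q_n$ in the same way. Then $c_ny_n=y_n$ and $c_nz_n=0$. For $\omega$-almost all $n$, the element $z_n$ is full and $d_\tau(z_n)\geq\gamma/2$ on $T(A)$. It suffices to achieve $\|(T(a)-a)y\|\leq\eps$.

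We first obtain accuracy in trace. Given $\eta>0$, use (A) to find order zero factorizations $S_1,\dots,S_K$, with $(F,\eps)$-orthogonal downward maps, whose average is within $\eta$ of the identity on all $a$ and $a^*a$ with $a\in F$. The Schwarz inequality gives $K^{-1}\sum_k|S_k(a)-a|^2\leq3\eta$. Apply Lemma \ref{partition} with $D=C^*(A,q)$ and $e=y^2$, and call the resulting elements $p_1,\dots,p_K$. The map $S=\sum_kcp_kS_k$ factorizes through an order zero map from a finite dimensional algebra into $\her(c)$. For every limit trace,
$$
\|(S(a)-a)y\|_{2,\tau}\leq(9(d+1)\eta)^{1/2}+\eta^{1/2}.
$$
Lift the upward map to order zero maps into $\her(c_n)$ by (B), and let $\eta\to0$ diagonally. We obtain order zero factorizations $\varphi_n\psi_n$, with $\varphi_n$ mapping into $\her(c_n)$ and $\psi_n$ being $(F,\eps)$-orthogonal, such that the induced map $S_0$ has $(S_0(a)-a)y\in\bN$ for $a\in F$.

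By (E), some positive contraction $\ell\in\bN\cap C^*(A,q)'$ acts as a unit on these elements. Represent $c\ell$ by positive contractions $\ell_n\in\her(c_n)$. Put $t_n=(2\ell_n-1)_+$ and $k_n=\min(1,(4\ell_n-1)_+)$. Then $k_nt_n=t_n$, the elements $t=(t_n)$ and $k=(k_n)$ commute with $A$ and $q$, and
\begin{equation}\label{exact}
(S_0(a)-a)y(1-t)^{1/2}=0\qquad(a\in F).
\end{equation}
Take $\psi,\sigma,v,R$ from Lemma \ref{dilation}. Since $\ell\in\bN$, we have $\sup_\tau d_\tau((\ell_n-1/8)_+)\to0$ along $\omega$. For $\omega$-almost all $n$, Lemma \ref{comparison} therefore gives $(\ell_n-1/8)_+\otimes1_R\precsim z_n$. So there is a row $s_n\in M_{1,R}(J_n)$ with
$$
s_n^*s_n=k_n\otimes1_R,\qquad s_ns_n^*\in\her(z_n).
$$

Put $w_n=(t_n^{1/4}\otimes1_R)vt_n^{1/4}$ and consider the self-adjoint unitary
$$
U_n=\begin{pmatrix}(1-w_n^*w_n)^{1/2}&w_n^*\\ w_n&-(1-w_nw_n^*)^{1/2}\end{pmatrix}\in M_{R+1}(A).
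$$
Let $H_n=\her(c_n\oplus(k_n\otimes1_R))$. As $U_n-(1\oplus-1_R)\in H_n$, the order zero map $\Phi_n=U_n(\varphi_n\oplus k_n\sigma)U_n$ takes values in $H_n$. Let $W_n$ be the partial isometry in the polar decomposition of the row $(c_n^{1/2},s_n)$. Since $c_ns_n=0$, conjugation by $W_n$ is an isomorphism from $H_n$ onto $\her(c_n+s_ns_n^*)\subseteq J_n$. Thus
$$
T_n(a)=W_n\Phi_n(\psi_n(a)\oplus\psi(a))W_n^*
$$
is an order zero factorization.

Let $\iota$ be the first standard basis column. Then $W_n^*y_n=\iota y_n$ and $W_n\iota y_n=y_n$. In the ultrapower, $U\iota$ is the column with entries $(1-t)^{1/2}$ and $t^{1/2}v$. So (\ref{exact}) and Lemma \ref{dilation} give
$$
\|(S_0(a)\oplus k\sigma\psi(a))U\iota y-U\iota ya\|\leq\eps .
$$
Multiplying representatives on the left by $W_nU_n$ gives $\|T(a)y-ya\|\leq\eps$.
\end{proof}

It remains to choose $N$ such summands whose reserved regions have bounded overlap, and to join them to the summands from Section \ref{sub}.

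\begin{Thm}\label{main}
Let $A$ be a $C^*$-algebra of finite nuclear dimension $d$. Put $m=m(A)$ if $A$ is separable, and $m=d$ otherwise. For every $N$, every finite set $F$ of contractions and every $\eps>0$, there are a finite dimensional algebra $E$, an $(F,\eps)$-orthogonal CP contraction $\psi:A\to E$ and an average $\varphi$ of $N$ order zero maps $E\to A$ such that
$$
\|\varphi\psi(a)-a\|\leq\frac{m+6}N+\eps\qquad(a\in F).
$$
In particular $\delta_N(A)\leq(m+6)/N\leq(d+6)/N$.
\end{Thm}
\begin{proof}
By (C), $m(A)\leq d$ for separable $A$. By (C) and Arveson's extension theorem, we may assume that $A$ is separable. Unitization does not change $m(A)$, and (B) cuts upward maps into $\tilde A$ back into $A$. So assume that $A$ is unital, $F=F^*$ and $\eps<1$.

Apply Proposition \ref{ostrand} to $A/J_n$ with tolerance $1/n$ and lift the upward maps. This gives order zero factorizations $S_{j,n}=\varphi_{j,n}\psi_{j,n}$ of $A$. Put $h_{j,n}=\varphi_{j,n}(1)$ and $h_j=(h_{j,n})\in A_\omega$. Take a quasicentral approximate unit $(u_{n,k})_k$ of $J_n$ with $u_{n,k+1}u_{n,k}=u_{n,k}$. After discarding initial terms, each of its members $u$ satisfies
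$$
\|[u,h_{j,n}]\|\leq\tfrac1n,\quad\|(1-u)(S_{j,n}(a)-h_{j,n}a)\|\leq\tfrac2n,\quad\Big\|(1-u)\sum_j(1-h_{j,n})\Big\|\leq m+\tfrac2n
$$
for $a\in F$, and $(1-u)\varphi_{j,n}$ is within $1/n$ of an order zero map into $\her(1-u)$. Call an element $e=(u_{n,k(n)})_n\in\bJ$ a \emph{cutoff}. Write $e\prec e'$ if the indices of $e'$ are larger for every $n$. With large enough indices, a cutoff commutes with any given separable subalgebra of $A_\omega$.

We construct cutoffs $e_1\prec\dots\prec e_{N+1}$ and positive contractions $G_j,X_j$, all commuting with one another and with $A$. They will satisfy the following conditions.
\begin{itemize}
\item The element $r_j=1-\sum_{i\leq j}G_i$ is positive, and for every limit trace its spectral measure gives $\{1\}$ mass at least $2^{-j}$.
\item The element $Y_j=1-\sum_{i\leq j}X_i$ is positive and has norm one in every limit quotient.
\end{itemize}
Start with any cutoff $e_1$ commuting with $A$. Suppose $e_j$ has been chosen, and let $D$ be generated by $A$ and the commuting elements chosen so far. Take $b$ from Lemma \ref{coin} for $D$, $e_j$ and $L=2d+2$. Put
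$$
G_j=r_{j-1}\min(1,8e_j/\eps)\min(1,2Lb),\qquad q'=e_j(1-G_j).
$$
Use the joint spectral measure given by a limit trace. On $\{e_j>0\}$, conditionally on the earlier variables, $b=0$ has probability at least $1/2$ and $b\geq1/2L$ has probability at least $1/2L$. This gives the condition on $r_j$. It also shows that $q'\leq\eps/8$ with probability at least $\gamma=2^{-N}/2L$.

Represent $q'$ by positive contractions $q_n'$, and let $I_n$ be the ideal generated by $(\eps/4-q_n')_+$. For $\omega$-almost all $n$, the quotient $A/I_n$ is zero or traceless. Choose $X_n'$ far along the sequence in Lemma \ref{traceless}(3), with $X_n'=0$ if $I_n=A$. By Lemma \ref{product}, we can arrange that:
\begin{itemize}
\item $X'=(X_n')$ commutes with $D$ and $b$;
\item $Y_{j-1}(1-X')$ has norm one in every limit quotient;
\item $Y_{j-1}X'$ has norm one in every limit quotient $\prod_\omega Q_n$ in which $\omega$-almost all $Q_n$ are quotients of $A/I_n$.
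\end{itemize}
Put $X_j=Y_{j-1}X'$ and $q_j=q'(1-X_j)$. In limit quotients of the last kind, $q_j$ is not invertible. In all others, the spectrum of $q'$ already meets $[0,\eps/4]$. Since $q_j\leq q'$, Lemma \ref{single} applies to $q_j$ and gives factorizations $T'_{j,n}$.

Choose cutoffs $e_j\prec e_j'\prec e_j''\prec e_{j+1}$ commuting with $D$, $b$ and $X'$. Take $e_j'$ so far out that, after a perturbation of at most $1/n$, the upward map of $T'_{j,n}$ is an order zero map into $\her(e'_{j,n})$. This completes the inductive step.

Perturb $(1-e''_{j,n})S_{j,n}$ by at most $1/n$ to an order zero factorization $T''_{j,n}$ whose upward map takes values in $\her(1-e''_{j,n})$. The two upward maps have orthogonal ranges, so $T_{j,n}=T'_{j,n}+T''_{j,n}$ is an order zero factorization. Its downward map is $(F,\eps)$-orthogonal for large $n$. In $A_\omega$, for $a\in F$,
$$
T_j(a)-a=x_j-(1-e_j'')(1-h_j)a,\qquad\text{where }x_j=T_j'(a)-e_j''a .
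$$
Each $h_j$ commutes with all cutoffs, so
$$
0\leq\sum_j(1-e_j'')(1-h_j)\leq(1-e_1)\sum_j(1-h_j)\leq m .
$$
We have $\|x_j\|\leq2$, $x_je_{j+1}=x_j$ and $\|x_jq_j\|\leq3\eps$, and the same holds for $x_j^*$. So the positive contraction $p_j=e_{j+1}-q_j$ satisfies $\|x_j-p_jx_jp_j\|\leq6\eps$. Moreover
$$
\sum_jp_j\leq\sum_j(e_{j+1}-e_j)+\sum_jG_j+\sum_jX_j\leq3,
$$
whence $\|\sum_jp_jx_jp_j\|\leq2\|\sum_jp_j^2\|\leq6$. Altogether,
$$
\Big\|\frac1N\sum_jT_j(a)-a\Big\|\leq\frac{m+6}N+6\eps\qquad(a\in F).
$$
Choose a suitable $n$, take the direct sum of the $N$ downward maps, and rescale $\eps$.
\end{proof}

\section{Lower bounds}

We now show that the term $m(A)/N$ in Theorem \ref{main} is necessary for each individual algebra.

\begin{Thm}\label{lower}
Let $A$ be separable and nuclear, and suppose that $\dim\Prim_k(A)\geq m\geq1$. Then
$$
\delta_N(A)\geq\frac mN\Big(1-\frac{2km^2}N\Big).
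$$
If $k=1$, then $\delta_N(A)\geq\min(1,m/N)$.
\end{Thm}
\begin{proof}
The constant $\delta_N$ does not increase on passing to ideals, by (B), or to quotients, by the Choi--Effros theorem. So we may take $A=C(Y,M_k)$, with $Y$ compact metric and $\dim Y\geq m$. For the first assertion, put $\eta=2km^2/N$ and assume $\eta<1$. For the second, put $\eta=0$ and assume $m\leq N$. Suppose that $\delta_N(A)<\delta=(1-\kappa)(1-\eta)m/N$ for some $0<\kappa<1$.

For a CP contraction $S$ on $M_k$ with Kraus operators $K_l$, put $\Gamma(S)=\sum_l|\tr K_l|^2$. This is the average of $\tr(u^*S(u))$ over the $k^2$ Weyl unitaries $u$. By Cauchy--Schwarz, $\Gamma(S)\leq\tr S(1)$, and $\Gamma(S)\leq1-1/k$ if no $K_l$ is invertible.

Fix $\rho>0$. Choose finitely many continuous functions $0\leq f\leq1$, with supports of diameter less than $\rho$, so that for each $x\in Y$ one of them, $f_x$, equals $1$ at $x$. Approximate all the products $fu$ by a convex combination $\sum_j\lambda_j\varphi_j\psi_j$, with error less than $\delta$. Let $\Gamma_j(x)$ be the value of $\Gamma$ on the map $y\mapsto\varphi_j\psi_j(f_xy)(x)$. Then
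\begin{equation}\label{def}
\sum_j\lambda_j(1-\Gamma_j(x))<\delta\qquad(x\in Y).
\end{equation}

Let $Z$ run over the summands of size $k$ in the domain of $\varphi_j$. Let $W_Z$ be the open set where $\varphi_j(1_Z)\neq0$, and let $W_j$ be the union of these sets. All other summands vanish on $W_Z$. Hence the $W_Z$ are disjoint, and $\varphi_j$ vanishes on $\partial W_j$. Off $W_j$, only summands of size less than $k$ contribute, so $\Gamma_j\leq1-1/k$ there. On $W_Z$ we have $\Gamma_j(x)\leq\mu_Z(B(x,\rho))$, where $\mu_Z$ is the measure $\tr\circ\psi_Z|_{C(Y)}$, of mass at most one.

Let $V_j$ be the union over $Z$ of the open sets $\{x\in W_Z:\mu_Z(B(x,\rho))>\kappa\}$. Each of these is covered by fewer than $1/\kappa$ balls of radius $2\rho$. So $V_j$ is a finite disjoint union of open sets of diameter at most $4\rho/\kappa$. We have
$$
1-\Gamma_j\geq(1-\kappa)/k\ \text{ off }V_j,\qquad1-\Gamma_j\geq1-\kappa\ \text{ on }\partial V_j .
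$$
By (\ref{def}), whenever a set of indices has total weight at least $km/N$, the corresponding $V_j$ cover $Y$. If $k=1$, this applies to the $m$ largest weights. Letting $\rho\to0$ gives $\dim Y<m$, a contradiction, which proves the second assertion.

For the first, fix $m$ pairs of disjoint closed sets in $Y$ such that any $m$ partitions between the respective pairs have a common point \cite[Theorem 1.7.9]{Eng}. If some of the $V_j$ cover $Y$, the complement of the union of their boundaries is a finite disjoint union of open sets of diameter at most $4\rho/\kappa$. For small $\rho$, that union of boundaries therefore contains a partition between any one of our pairs.

No $V_j$ equals $Y$, since the empty set is not such a partition. So every weight is less than $km/N$. The indices with $\lambda_j\geq(1-\eta)/N$ have total weight at least $\eta$. From them we can form $m$ disjoint groups, each of weight in $[km/N,2km/N)$. The resulting $m$ partitions have a common point, which lies in $\partial V_j$ for $m$ distinct such indices. At that point the left side of (\ref{def}) is at least $\delta$, a contradiction.
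\end{proof}

Together with Proposition \ref{ostrand}, this gives $\delta_N(C(Y))=\min(1,\dim Y/N)$. It also gives $N\delta_N(B)\to m(B)$ for every separable unital subhomogeneous $B$.

\section{Stable algebras}

A stable algebra has room for the dilation of Lemma \ref{dilation} without any use of comparison, so no dimension hypothesis is needed. The argument is a norm counterpart of the weak$^*$ dilation argument in \cite[Section 3]{HKW}.

\begin{Thm}\label{stable}
Let $A$ be stable and nuclear. For every $N$, every finite set $F$ of contractions and every $\eps>0$, there are an $(F,\eps)$-orthogonal CP contraction $\psi:A\to E$, with $E$ finite dimensional, and unitarily conjugate order zero maps $\varphi_1,\dots,\varphi_N:E\to A$ such that
$$
\Big\|\frac1N\sum_j\varphi_j\psi(a)-a\Big\|\leq\frac1N+5\eps\qquad(a\in F).
$$
In particular $\delta_N(A)\leq1/N$.
\end{Thm}
\begin{proof}
Assume $F=F^*$ and take $\psi,\sigma,v,R$ from Lemma \ref{dilation}. Choose a positive contraction $k\in A$ with $\|(k\otimes1_R)va-va\|\leq\eps$ for $a\in F$. With the self-adjoint unitary
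$$
U=\begin{pmatrix}0&v^*\\ v&vv^*-1\end{pmatrix},
$$
define an order zero map $\Phi=U(0\oplus k\sigma)U:E\to M_{R+1}(A)$. The first column of $\Phi\psi(a)$ is within $2\eps$ of that of $a\oplus0$. By taking adjoints, so is the first row. Hence $\Phi\psi(a)$ is within $4\eps$ of $a\oplus\gamma(a)$ for a contraction $\gamma(a)\in M_R(A)$.

Write $A=B\otimes\mathcal K$. In $1\otimes\mathcal B(\ell^2)$, choose isometries $s_0$ and $s_{j,i}$, for $j\leq N$ and $i\leq R$, with pairwise orthogonal ranges and with $\|s_0as_0^*-a\|\leq\eps$ on $F$. For this it is enough that $s_0$ fixes sufficiently many basis vectors. Put $W_j=(s_0,s_{j,1},\dots,s_{j,R})$ and $\varphi_j=W_j\Phi(\cdot)W_j^*$. These maps are conjugate by multiplier unitaries. Each $\varphi_j\psi(a)$ is within $5\eps$ of $a+\gamma_j(a)$, where the contractions $\gamma_j(a)$ lie in pairwise orthogonal corners. The average of the $\gamma_j(a)$ has norm at most $1/N$.
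\end{proof}

The additive constant in the bound $(m(A)+6)/N$ cannot be replaced by zero. Indeed, $\delta_N(A)>0$ whenever $A$ is not AF \cite{Cas}, and $m(A)=0$ for every infinite dimensional simple algebra. We have no reason to think that $6$ is optimal. In terms of nuclear dimension, the additive constant might disappear altogether.

\begin{Question}
Does every $C^*$-algebra $A$ of nuclear dimension $d$ satisfy $\delta_N(A)\leq d/N$?
\end{Question}

Proposition \ref{ostrand} and Theorem \ref{stable} give a positive answer for separable unital subhomogeneous algebras and for stable algebras, the case $d=0$ being trivial. In general, Theorem \ref{main} falls short of it by $6/N$.

\end{document}
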